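\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\orth}{\RR^n_{\geq 0}}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\fdepth}{fdepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hull}{hull}
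\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\SP}{SP}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\with}{\,:\,}
\newcommand{\ic}[1]{\overline{#1}}

\begin{document}
\title{Stanley depth and analytic spread of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05E40; Secondary: 13B22, 13C15, 52B20.}
\keywords{Stanley depth; analytic spread; integral closure; symbolic power;
Lyubeznik size; poset map.}

\begin{abstract}
Let $I$ be a nonzero proper monomial ideal of $R=\KK[X_1,\ldots,X_n]$ with
analytic spread $\ell(I)$. We prove that
\[
\sdepth R/I\geq n-\ell(I)\qquad\text{and}\qquad \sdepth I\geq n-\ell(I)+1
\]
whenever $I$ is integrally closed, as conjectured by Seyed Fakhari. For
arbitrary $I$, both bounds are attained by the integral closures of all high
powers of $I$, so that Stanley depth and depth agree for these ideals. An
analogous result holds for symbolic powers of squarefree monomial ideals. The
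same method proves the conjecture of Herzog, Popescu and Vladoiu that
$\sdepth R/I\geq\size I$ for every monomial ideal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Stanley \cite{St} conjectured that the depth of a finitely generated multigraded
module over $R=\KK[X_1,\ldots,X_n]$ never exceeds the combinatorial invariant
that is now called its \emph{Stanley depth}. Duval, Goeckner, Klivans and Martin
\cite{DGKM} found a counterexample of the form $R/I$, with $I$ a monomial ideal.
A lower bound for the depth therefore need not hold for the Stanley depth, and
one has to ask for each of the classical bounds whether it does.
\medskip

For powers of an ideal, the relevant invariant is the analytic spread $\ell(I)$.
By Burch \cite{Bu} and Brodmann \cite{Br}, one has $\depth R/I^k\leq n-\ell(I)$
for $k\gg0$. Hoa and Trung \cite{HT} showed that for monomial ideals this
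becomes an equality after passing to the integral closures $\ic{I^k}$, and that
$n-\ell(I)$ is a lower bound for $\depth R/\ic{I^k}$ for all $k$. For the
Stanley depth, Seyed Fakhari proposed the following in 2012.

\begin{conjecture}[Conjecture 2.6, \cite{SFclosure}]\label{conj:SF}
If $I\subset R$ is an integrally closed monomial ideal, then
\[
\sdepth R/I\geq n-\ell(I)\qquad\text{and}\qquad\sdepth I\geq n-\ell(I)+1.
\]
\end{conjecture}

The conjecture covers all squarefree monomial ideals. It has been verified for
ideals generated in a single degree that are weakly polymatroidal \cite{PSY} or
squarefree \cite{SFsqfree}, for powers of cover ideals of bipartite graphs
\cite{SFcover}, and for integral closures of powers of complete intersections
and of edge ideals of non-bipartite graphs; see the survey \cite{SFsurvey}. The
second inequality remained open even for powers of edge ideals of connected
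bipartite graphs, where it says that the Stanley depth is at least two
\cite[Question 3.3]{SFedge}.

We prove Conjecture \ref{conj:SF} in full (Corollary \ref{cor:conj}), and the
Stanley decompositions that we construct come from prime filtrations. We also
prove the Stanley depth version of the Burch--Brodmann inequality for every
monomial ideal. The outcome is that, for all $k\gg 0$,
\[
\sdepth R/\ic{I^k}=\sdepth \ic{I^k}/\ic{I^{k+1}}=\sdepth\ic{I^k}-1=n-\ell(I)
\]
(Theorem \ref{thm:limit}). This answers \cite[Questions 1.2 and 1.3]{SFpowers}
and proves \cite[Conjecture 2.8]{SFsurvey} on polymatroidal ideals.
\medskip

The method has two further consequences. The first concerns the symbolic powers
of a squarefree monomial ideal. Their Stanley depths are known to converge
\cite{SFstab}, but the limits were left undetermined there, apart from the
quotient rings associated with matroids. We compute them in Theorem
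\ref{thm:symbolic}. The second concerns Lyubeznik's bound
$\depth R/I\geq\size I$ \cite{L}, whose counterpart was conjectured by Herzog,
Popescu and Vladoiu.

\begin{conjecture}[\cite{HPV}]\label{conj:HPV}
Every monomial ideal $I\subset R$ satisfies $\sdepth R/I\geq\size I$.
\end{conjecture}

Tang \cite{T} settled the squarefree case, and Seyed Fakhari \cite{SFsize}
extended his argument to a larger class of ideals. The general case does not
follow by polarization, because the size behaves badly under that operation
\cite[Example 1.2]{SFsize}. We prove Conjecture \ref{conj:HPV} in Theorem
\ref{thm:size}.
\medskip

Our starting point is an idea from the work of Ichim, Katth\"an and
Moyano-Fern\'andez on polarization \cite[Section 3]{IKM}: a Stanley
decomposition can be pulled back along a product of monotonic maps of chains.
(A related comparison principle is \cite[Theorem 2.1]{SFsymb}.) We let such maps
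take values in the real orthant. There a convex polyhedron $P$ gives rise to an
infinite analogue of a Stanley decomposition, by way of a parametric linear
program. This decomposition has pieces of small dimension, but a generic
monotonic map misses them, and its pullback is a finite Stanley decomposition
whose depth is controlled by the bounded faces of $P$. Sweeping by
lexicographic minima goes back to Wegner's theorem on nerves of convex sets
\cite{W}, and generically perturbed linear programs are used to collapse
simplicial complexes in \cite{AHJ}. Avoiding small cells by a generic
translation is familiar from \cite{BeS}.
\medskip

Section \ref{sec:pre} collects definitions and the known results that we use. In
Section \ref{sec:maps} we construct the decomposition and prove the general
lower bound, Theorem \ref{thm:poly}. Section \ref{sec:closure} treats integral
closures and contains the matching upper bounds. Symbolic powers, edge ideals
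and the size are the subject of Section \ref{sec:further}. As general references
we use \cite{HH,MS} for monomial ideals and \cite{Z} for polyhedra.

\section{Prerequisites}\label{sec:pre}

Throughout, $\KK$ is any field, $R=\KK[X_1,\ldots,X_n]$ carries its
$\ZZ^n$-grading, and $\mm=(X_1,\ldots,X_n)$. Vectors in $\RR^n$ are compared
componentwise, and $x\vee y$ is the componentwise maximum. For
$T\subseteq[n]=\set{1,\ldots,n}$ we write $x_T$ for the projection of $x$ to
$\RR^T$, and $e_T$ for the sum of the unit vectors $e_i$ with $i\in T$. The
exponent set of a monomial ideal $I$ is $E(I):=\set{a\in\NN^n\with X^a\in I}$.

A \emph{cell} of \emph{codimension} $|T|$ is a set of the form
\[
C(b,T):=\set{a\in\NN^n\with a\geq b,\ a_T=b_T},\qquad b\in\NN^n,\ T\subseteq[n].
\]
It consists of the exponents of the Stanley space $X^b\KK[X_i\with i\notin T]$.
We shall use twice that
\begin{equation}\label{eq:meet}
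b_T=b'_T\quad\Longrightarrow\quad b\vee b'\in C(b,T)\cap C(b',T).
\end{equation}

Let $J\subsetneq I\subseteq R$ be monomial ideals. A \emph{Stanley
decomposition} of $I/J$ amounts to a partition of $E(I)\setminus E(J)$ into
finitely many cells, and $\sdepth I/J$ is the largest $d$ for which there is
such a partition with all codimensions at most $n-d$. A \emph{prime filtration}
of $I/J$ is a chain $J=L_0\subset L_1\subset\dots\subset L_N=I$ of monomial
ideals such that each $E(L_p)\setminus E(L_{p-1})$ is a cell $C(b,T)$; then
$L_p/L_{p-1}$ is a shifted copy of $R/(X_i\with i\in T)$. If one admits only the
partitions that come from prime filtrations, one obtains the invariant
$\fdepth I/J$ of Herzog, Vladoiu and Zheng. It satisfies
\begin{equation}\label{eq:fdepth}
\fdepth I/J\leq\min\set{\sdepth I/J,\ \depth I/J},
\end{equation}
see \cite[Section 1]{HVZ}.
\medskip

An \emph{upper polyhedron} is a nonempty polyhedron $P\subseteq\orth$ with
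$P+\orth=P$ and $0\notin P$. It can be written as
\[
P=\set{x\in\orth\with w_j\cdot x\geq1\text{ for }j=1,\ldots,m}
\]
with nonzero vectors $w_j\in\orth$. For real $t\geq0$ we put
\[
P_t:=\set{x\in\orth\with w_j\cdot x\geq t\text{ for }j=1,\ldots,m},
\]
so that $P_0=\orth$ and $P_t=tP$ for $t>0$. Faces are always assumed to be
nonempty. We denote by $c(P)$ the largest dimension of a bounded face of $P$.

\begin{lemma}\label{lem:faces}
Let $P$ be an upper polyhedron.
\begin{enumerate}
\item Every minimal element of $P$ lies in a bounded face.
\item If $P$ is rational and $F$ is a bounded face, then there is
$w\in\ZZ^n_{>0}$ such that $F$ is the set where $w\cdot x$ attains its minimum
on $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x$ lie in the relative interior of an unbounded face $F$. Then $F$
contains a ray, whose direction $y\neq 0$ satisfies $y\geq 0$. As
$x-\delta y\in F$ for small $\delta>0$, the point $x$ is not minimal.

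(2) The face $F$ is the set of minimizers of some $w\in\ZZ^n$. If $w_i\leq0$,
then with $x\in F$ all points $x+\lambda e_i$, $\lambda\geq0$, are minimizers.
This is impossible because $F$ is bounded.
\end{proof}

Let $I$ be a nonzero proper monomial ideal. Its \emph{analytic spread} $\ell(I)$
is the Krull dimension of $\bigoplus_{k\geq0}I^k/\mm I^k$. Its \emph{Newton
polyhedron} $\NP(I)$ is the convex hull of $E(I)$. This is an upper polyhedron
whose vertices lie in $E(I)$. For part (a) of the next theorem see
\cite[Section 1.4]{HS}; part (b) is due to Bivi\`a-Ausina \cite{Bi}, see also
\cite{Si}.

\begin{theorem}\label{thm:newton}
Let $I$ be a nonzero proper monomial ideal and $P=\NP(I)$. Then
\begin{enumerate}
\item[(a)] $E(\ic{I^k})=P_k\cap\NN^n$ for all $k\geq0$;
\item[(b)] $\ell(I)=c(P)+1$.
\end{enumerate}
\end{theorem}

\section{Poset maps with real values}\label{sec:maps}

We begin with the maps along which decompositions will be pulled back.

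\begin{definition}\label{def:grid}
A \emph{grid map} is a map $\phi:\NN^n\to\orth$ of the form
$\phi(a)=(\phi_1(a_1),\ldots,\phi_n(a_n))$, where each
$\phi_i:\NN\to\RR_{\geq0}$ is strictly increasing and unbounded. A \emph{real
cell} is a set of the form
\[
D(x,T):=\set{y\in\RR^n\with y_T=x_T,\ y_i>x_i\text{ for }i\notin T},
\qquad x\in\orth,\ T\subseteq[n].
\]
\end{definition}

If $P$ is an upper polyhedron and $\phi$ is a grid map, then $\phi^{-1}(P_t)$ is
the exponent set of a nonzero monomial ideal. The next lemma takes the place of
\cite[Lemmas 3.4 and 3.6]{IKM}.

\begin{lemma}\label{lem:pullback}
The preimage of a real cell $D(x,T)$ under a grid map is either empty or a cell
$C(b,T)$ with the same set $T$.
\end{lemma}
\begin{proof}
The preimage is a product of $n$ subsets of $\NN$. For $i\in T$ the factor
$\phi_i^{-1}(x_i)$ has at most one element. For $i\notin T$ the factor is
$\set{b_i,b_i+1,\ldots}$, where $b_i$ is least with $\phi_i(b_i)>x_i$.
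\end{proof}

Next we partition the orthant into real cells.

\begin{notation}\label{not:lp}
Fix an upper polyhedron $P$ and a real number $s>0$. The set
\[
Q:=\set{(t,x)\in\RR\times\RR^n\with 0\leq t\leq s,\ x\in P_t}
\]
is a convex polyhedron. Write $(t,x)\prec(t',x')$ if $(-t,x_1,\ldots,x_n)$ is
lexicographically smaller than $(-t',x'_1,\ldots,x'_n)$. For $y\in\orth$ the set
\[
Q_y:=\set{(t,x)\in Q\with x\leq y}
\]
is compact and contains $(0,0)$, so it has a least element with respect to
$\prec$. We denote this element by $\sigma(y)=(\tau(y),\xi(y))$, and we put
\[
T(y):=\set{i\in[n]\with \xi(y)_i=y_i}.
\]
\end{notation}

\begin{proposition}\label{prop:lp}
The following hold for all $y,y'\in\orth$.
\begin{enumerate}
\item For $0\leq t\leq s$, one has $y\in P_t$ if and only if $\tau(y)\geq t$.
\item If $y\leq y'$, then $\sigma(y')\preceq\sigma(y)$, and in case of equality
$T(y')\subseteq T(y)$.
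\item One has $\sigma(y')=\sigma(y)$ and $T(y')=T(y)$ if and only if
$y'\in D(\xi(y),T(y))$.
\item There is a point $p$ in a bounded face of $P$ with $\xi(y)=\tau(y)\,p$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $y\in P_t$, then $(t,y)\in Q_y$, and hence $\tau(y)\geq t$. Conversely,
if $\tau(y)\geq t$, then $y\geq\xi(y)\in P_{\tau(y)}\subseteq P_t$.

(2) The first assertion holds because $Q_y\subseteq Q_{y'}$. In case of equality
we have $\xi(y')=\xi(y)\leq y\leq y'$, which gives the second.

(3) The ``only if'' part follows from the definition of $T(y')$. For the
converse, write $z=(t,x)=\sigma(y)$ and $T=T(y)$, and let $y'\in D(x,T)$. Then
$z\in Q_{y'}$. Suppose that $Q_{y'}$ contains a point $z'=(t',x')\prec z$. For
$0<\delta\leq1$, the point $z_\delta:=z+\delta(z'-z)$ lies in $Q$ by convexity,
and $z_\delta\prec z$. For $i\in T$ we have $x'_i\leq y'_i=x_i=y_i$, and for
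$i\notin T$ we have $x_i<y_i$. Hence $z_\delta\in Q_y$ for small $\delta$,
contrary to the choice of $z$. So $\sigma(y')=z$, and then $T(y')=T$.

(4) The point $\xi(y)$ is a minimal element of $P_{\tau(y)}$, since a smaller
element $x$ would give a point $(\tau(y),x)\prec\sigma(y)$ of $Q_y$. If
$\tau(y)=0$, this means that $\xi(y)=0$, and any vertex $p$ will do. Otherwise
$p=\xi(y)/\tau(y)$ is minimal in $P$, and Lemma \ref{lem:faces}(1) applies.
\end{proof}

The sets $T(y)$ can be large: $T(y)=[n]$ for every minimal element $y$ of
$P_s$. The point of the next lemma is that a grid map can be moved off such
exceptional points without changing the ideals that it defines.

\begin{lemma}\label{lem:generic}
Let $\phi$ be a grid map and $0\leq r<s$. There is a grid map $\psi$ such that
\begin{enumerate}
\item $\psi^{-1}(P_t)=\phi^{-1}(P_t)$ for $t\in\set{r,s}$;
\item $|T(\psi(a))|\leq c(P)+1$ for all $a\in\NN^n$;
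\item $|T(\psi(a))|\leq c(P)$ for all $a\in\psi^{-1}(P_s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $\psi(a)=\phi(a)+\varepsilon$ for a suitable
$\varepsilon\in(0,\delta)^n$.

The number $w_j\cdot\phi(a)$ depends only on those $a_i$ for which the $i$-th
entry of $w_j$ is positive, and the condition $w_j\cdot\phi(a)<s$ bounds each of
them. So only finitely many numbers below $s$ are of the form $w_j\cdot\phi(a)$.
We may therefore choose $\delta>0$ so small that $w_j\cdot\phi(a)<t$ implies
$w_j\cdot\psi(a)<t$ for all $j$, all $a$, all $\varepsilon\in(0,\delta)^n$ and
$t\in\set{r,s}$. The reverse implication is trivial, so (1) holds.

Let $\mathcal A$ be the finite set of affine subspaces of $\RR^n$ that contains,
for each bounded face $F$ of $P$, the linear span of $F$ and the affine hull of
$sF$. These have dimension at most $c(P)+1$ and at most $c(P)$, respectively.
Write $A_T$ for the projection of $A\in\mathcal A$ to $\RR^T$. If $a\in\NN^n$
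and $|T|>\dim A$, then
\[
\set{\varepsilon\in\RR^n\with(\phi(a)+\varepsilon)_T\in A_T}
\]
is a proper affine subspace of $\RR^n$. There are only countably many triples
$(a,T,A)$, so we can choose $\varepsilon\in(0,\delta)^n$ outside all of these
subspaces.

Now let $y=\psi(a)$ and $T=T(y)$. If $\xi(y)\in A$ for some $A\in\mathcal A$,
then $y_T=\xi(y)_T\in A_T$, and hence $|T|\leq\dim A$. By Proposition
\ref{prop:lp}(4), the point $\xi(y)$ lies in the linear span of a bounded face
$F$, which proves (2). If $y\in P_s$, then $\tau(y)=s$ and $\xi(y)\in sF$, which
proves (3).
\end{proof}

We can now prove the lower bound on which all our applications rest.

\begin{theorem}\label{thm:poly}
Let $P$ be an upper polyhedron and $\phi$ a grid map. For $t\geq0$ let $I_t$ be
the monomial ideal with $E(I_t)=\phi^{-1}(P_t)$; in particular, $I_0=R$. If
$0\leq r<s$ and $I_r\neq I_s$, then
\[
\fdepth I_s\geq n-c(P)\qquad\text{and}\qquad\fdepth I_r/I_s\geq n-c(P)-1.
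\]
\end{theorem}
\begin{proof}
Choose $\psi$ as in Lemma \ref{lem:generic}, and divide $\NN^n$ into classes
according to the value of the pair $(\sigma(\psi(a)),T(\psi(a)))$. By
Proposition \ref{prop:lp}(3) and Lemma \ref{lem:pullback}, the class with value
$((t,x),T)$ is a cell $C(b,T)$, and $\psi(b)_T=x_T$.

We first show that there are only finitely many classes. By Proposition
\ref{prop:lp}(4), all the points $x$ that occur lie in a bounded set. Since the
functions $\psi_i$ tend to infinity, only finitely many pairs $(T,b_T)$ occur.
Different classes are disjoint, so by \eqref{eq:meet} they give different pairs.

Number the classes $C_1,\ldots,C_N$ in increasing order of $\sigma$ with respect
to $\prec$. Classes with the same $\sigma$ are listed by increasing $|T|$, and
remaining ties are broken arbitrarily. Let $a\leq a'$ with $a\in C_p$ and
$a'\in C_q$, where $p\neq q$. By Proposition \ref{prop:lp}(2), either $C_q$ has
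a smaller $\sigma$ than $C_p$, or it has the same $\sigma$ and a strictly
smaller $T$. In both cases $q<p$. Thus $C_1\cup\dots\cup C_p$ is the exponent
set of a monomial ideal $L_p$, and
\[
0=L_0\subset L_1\subset\dots\subset L_N=R
\]
is a prime filtration.

Let $t\in\set{r,s}$. By Lemma \ref{lem:generic}(1) and Proposition
\ref{prop:lp}(1), the set $E(I_t)$ is the union of the classes with
$\tau\geq t$. These form an initial segment of our list, so $I_s$ and $I_r$ are
among the $L_p$. We obtain prime filtrations of $I_s$ and of $I_r/I_s$. By Lemma
\ref{lem:generic}, their cells have codimension at most $c(P)$ and at most
$c(P)+1$, respectively.
\end{proof}

\begin{remark}
Take $n=2$, $P=\NP(\mm)$, $s=2$ and $\psi(a)=a+\varepsilon$. A point
$y\in P_2$ has $\xi(y)=(2-y_2,y_2)$ if $y_2\leq2$, and $\xi(y)=(0,2)$ otherwise.
The resulting decomposition is
\[
\mm^2=X_2^2\,\KK[X_1,X_2]\oplus X_1X_2\,\KK[X_1]\oplus X_1^2\,\KK[X_1].
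\]
With $\varepsilon=0$, each of the three generators would form a class by itself.
\end{remark}

\section{Application to integral closures}\label{sec:closure}

In this section $I$ is a nonzero proper monomial ideal of $R$.

\begin{theorem}\label{thm:main}
For all integers $0\leq j<k$ one has
\[
\fdepth\ic{I^k}\geq n-\ell(I)+1\qquad\text{and}\qquad
\fdepth\ic{I^j}/\ic{I^k}\geq n-\ell(I).
\]
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:poly} to $P=\NP(I)$ and the grid map $\phi(a)=a$. By
Theorem \ref{thm:newton} we have $I_j=\ic{I^j}$, $I_k=\ic{I^k}$ and
$c(P)=\ell(I)-1$.
\end{proof}

The case $j=0$, $k=1$, combined with \eqref{eq:fdepth}, gives the following.

\begin{corollary}\label{cor:conj}
If $I$ is integrally closed, then $\sdepth R/I\geq n-\ell(I)$ and
$\sdepth I\geq n-\ell(I)+1$. That is, Conjecture \ref{conj:SF} holds.
\end{corollary}

We turn to upper bounds. For monomial complete intersections, the Stanley depth
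of high powers was found by Cimpoea\c{s} \cite{Ci}. In general, we use that a
bounded face of dimension $c$ gives a large $c$-dimensional array of minimal
generators in every high power.

\begin{lemma}\label{lem:count}
Let $v_0,\ldots,v_c\in\NN^n$ be affinely independent. There is $q\in\NN$ with
the following property. Let $u\in\NN^n$, and let $L\neq R$ be a monomial ideal
such that $X^g$ is a minimal generator of $L$ for every $g$ in
\[
G:=\set{u+\lambda_0v_0+\dots+\lambda_cv_c\with
\lambda_j\in\NN,\ \lambda_0+\dots+\lambda_c=q}.
\]
Then
\begin{enumerate}
\item $\sdepth L\leq n-c$;
\item $\sdepth R/L\leq n-c-1$;
\item $\sdepth L/L'\leq n-c-1$ for every monomial ideal $L'$ with
$X^{v_0}L\subseteq L'\subseteq\mm L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the $n\times c$ matrix with columns $v_1-v_0,\ldots,v_c-v_0$. It has
rank $c$. Let $V_T$ be the submatrix formed by the rows in $T\subseteq[n]$. For
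each $T$ with $\rank V_T<c$, fix a nonzero $\mu^T\in\ZZ^c$ with $V_T\mu^T=0$.
For each $T$ with $|T|=\rank V_T=c$, fix $\nu^T\in\ZZ^c$ with
\begin{equation}\label{eq:nu}
V_T\nu^T\leq-(v_0+e_{[n]})_T;
\end{equation}
to find it, solve the corresponding system of equations and clear denominators.
Let $B\geq1$ be an integer that bounds the absolute values of the entries of all
$\mu^T$ and $\nu^T$, and put
\[
N:=3^ncB+1,\qquad q:=c(N+2B),\qquad\Lambda:=\set{B+1,\ldots,B+N}^c.
\]
For $\lambda\in\ZZ^c$ let $g(\lambda):=u+qv_0+V\lambda$. The map
$\lambda\mapsto g(\lambda)$ is injective, and $g(\lambda)\in G$ whenever all
entries of $\lambda$ lie between $0$ and $N+2B$.

Let $M$ be one of the modules $L$, $R/L$ and $L/L'$, and fix any Stanley
decomposition of $M$. The multigraded Hilbert series of $M$ satisfies
\begin{equation}\label{eq:hilb}
H_M(z)\prod_{i=1}^n(1-z_i)=\sum_{C(b,T)}z^b\prod_{i\in T}(1-z_i),
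\end{equation}
where the sum runs over the cells of the decomposition. For $g\in G$, the
coefficient of $z^g$ on the left is
$\sum_{U\subseteq[n]}(-1)^{|U|}\dim_\KK M_{g-e_U}$. Since $X^g$ is a minimal
generator of $L$, this equals $1$ for $M=L$ and for $M=L/L'$. For $M=R/L$ it
equals $-1$, because $H_{R/L}=H_R-H_L$ and $g\neq0$. Hence $z^g$ occurs on the
right of \eqref{eq:hilb}. For every $\lambda\in\Lambda$ we can thus choose a
cell $C(b,T)$ of the decomposition and a subset $U\subseteq T$ with
\[
g(\lambda)=b+e_U.
\]
Call $(T,U)$ the label of $\lambda$. There are $3^n$ possible labels.

We claim that some $\lambda\in\Lambda$ has a label $(T,U)$ with $\rank V_T=c$.
This is clear for $c=0$, so let $c\geq1$. Consider a label $(T,U)$ with
$\rank V_T<c$, and two points $\lambda,\lambda'$ with this label such that
$\lambda-\lambda'\in\ZZ\mu^T$. Then $g(\lambda)_T=g(\lambda')_T$, so the chosen
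cells $C(b,T)$ and $C(b',T)$ satisfy $b_T=b'_T$. By \eqref{eq:meet} they meet,
and so they are equal. It follows that $b=b'$ and $\lambda=\lambda'$. Thus each
coset of $\ZZ\mu^T$ contains at most one point with label $(T,U)$. Every coset
that meets $\Lambda$ contains a point $\lambda\in\Lambda$ with
$\lambda-\mu^T\notin\Lambda$, and there are at most $cBN^{c-1}$ such points.
Altogether, at most $3^ncBN^{c-1}<N^c=|\Lambda|$ points have a label with
$\rank V_T<c$. This proves the claim.

Fix such a $\lambda$, with its cell $C(b,T)$. Then $|T|\geq c$, which proves
(1). Now let $M=R/L$ or $M=L/L'$, and suppose that $|T|=c$. The point
$g':=g(\lambda+\nu^T)$ belongs to $G$, and \eqref{eq:nu} gives
\[
(g'+v_0)_T\leq(g(\lambda)-e_{[n]})_T\leq b_T.
\]
Therefore $a:=b\vee(g'+v_0)$ lies in $C(b,T)$. But $X^a\in X^{v_0}L$, so $X^a$
is zero in $M$, a contradiction. Hence $|T|\geq c+1$, which proves (2) and (3).
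\end{proof}

The next statement covers ordinary powers, their integral closures and symbolic
powers at once.

\begin{proposition}\label{prop:upper}
Let $P$ be a rational upper polyhedron, and let $(I_k)_{k\geq1}$ be nonzero
monomial ideals such that
\begin{enumerate}
\item[(i)] $I_kI_l\subseteq I_{k+l}$ and $I_{k+1}\subseteq\mm I_k$ for all
$k,l\geq1$;
\item[(ii)] $E(I_k)\subseteq kP$ for all $k\geq1$;
\item[(iii)] there is $d\geq1$ with $dp\in E(I_d)$ for every vertex $p$ of $P$.
\end{enumerate}
Then, for all $k\gg0$, one has $\sdepth I_k\leq n-c(P)$, and both
$\sdepth R/I_k$ and $\sdepth I_k/I_{k+1}$ are at most $n-c(P)-1$.
\end{proposition}
\begin{proof}
Let $F$ be a bounded face of dimension $c=c(P)$. Choose affinely independent
vertices $p_0,\ldots,p_c$ of $F$, put $v_j:=dp_j\in E(I_d)$, and let $q$ be
given by Lemma \ref{lem:count}. Choose $w\in\ZZ^n_{>0}$ for $F$ as in Lemma
\ref{lem:faces}(2), scaled so that its value $\gamma$ on $F$ is an integer. By
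(ii),
\[
\alpha(k):=\min\set{w\cdot a\with a\in E(I_k)}-k\gamma
\]
is a nonnegative integer. From $X^{v_0}I_k\subseteq I_{k+d}$ we get
$\alpha(k+d)\leq\alpha(k)$. Hence there is $k_1\geq 1$ such that
$\alpha(k+d)=\alpha(k)$ for all $k\geq k_1$.

Let $k\geq k_1+qd$. Choose $u\in E(I_{k-qd})$ with $w\cdot u$ minimal, and form
the set $G$ of Lemma \ref{lem:count}. Every $g\in G$ lies in $E(I_k)$ by (i),
and
\[
w\cdot g=\alpha(k-qd)+(k-qd)\gamma+qd\gamma=\alpha(k)+k\gamma.
\]
So $g$ minimizes $w$ on $E(I_k)$. As $w$ is strictly positive, $X^g$ is a
minimal generator of $I_k$. Moreover $I_k\neq R$ by (ii), and
$X^{v_0}I_k\subseteq I_{k+d}\subseteq I_{k+1}\subseteq\mm I_k$. The assertion
follows from Lemma \ref{lem:count} with $L=I_k$ and $L'=I_{k+1}$.
\end{proof}

\begin{theorem}\label{thm:limit}
The following hold for all $k\gg0$.
\begin{enumerate}
\item Each of $\sdepth R/I^k$, $\sdepth I^k/I^{k+1}$ and $\sdepth I^k-1$ is at
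most $n-\ell(I)$.
\item $\sdepth R/\ic{I^k}=\sdepth\ic{I^k}/\ic{I^{k+1}}=\sdepth\ic{I^k}-1
=n-\ell(I)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems \ref{thm:newton} and \ref{thm:main} and by \eqref{eq:fdepth}, it is
enough to check that the families $(I^k)$ and $(\ic{I^k})$ satisfy the
hypotheses of Proposition \ref{prop:upper} with $P=\NP(I)$ and $d=1$. Only the
inclusion $\ic{I^{k+1}}\subseteq\mm\,\ic{I^k}$ needs an argument.

Let $X^{u_1},\ldots,X^{u_m}$ generate $I$, and let $a\in E(\ic{I^{k+1}})$. Then
$a\geq\sum_j\lambda_ju_j$ for some real $\lambda_j\geq0$ with sum $k+1$. Choose
$i$ with $a_i\geq1$, and consider the coefficients $\lambda_j$ for which $X_i$
divides $X^{u_j}$. Lower them by a total amount of $1$, keeping them
nonnegative, or set them to zero if their sum is less than $1$. The $i$-th entry
of $\sum_j\lambda_ju_j$ then drops by at least $1$ or becomes $0$. So the new
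combination is at most $a-e_i$, and its coefficients have sum at least $k$.
Hence $a-e_i\in E(\ic{I^k})$.
\end{proof}

For $k\gg0$, the modules $R/\ic{I^k}$ and $\ic{I^k}/\ic{I^{k+1}}$ have depth
$n-\ell(I)$, by \cite[Lemma 1.5]{HT} and \cite[Theorem 4.1]{SFpowers}. So
Stanley's inequality holds for them with equality, which answers
\cite[Questions 1.2 and 1.3]{SFpowers}:

\begin{corollary}\label{cor:equal}
If $k\gg0$ and $M$ is one of $\ic{I^k}$, $R/\ic{I^k}$ and
$\ic{I^k}/\ic{I^{k+1}}$, then $\fdepth M=\sdepth M=\depth M$.
\end{corollary}

Recall that $I$ is \emph{normal} if all its powers are integrally closed.
Polymatroidal ideals are normal \cite[Theorem 3.4]{HRV}.

\begin{corollary}\label{cor:normal}
If $I$ is normal, then $\sdepth R/I^k=n-\ell(I)$ and
$\sdepth I^k=n-\ell(I)+1$ for all $k\gg0$. In particular this holds for
polymatroidal ideals, as predicted by \cite[Conjecture 2.8]{SFsurvey}.
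\end{corollary}

\begin{remark}
\begin{enumerate}
\item Corollary \ref{cor:normal} also proves, for normal ideals, the convergence
of $\sdepth I^k$ proposed by Herzog \cite[Conjecture 59]{H}.
\item Corollary \ref{cor:equal} is false without integral closures, as a variant
of \cite[Example 2.5]{SFclosure} shows. Let $J$ be a proper monomial ideal in a
polynomial ring $R'$, and let $I=(Y^2,Z^2)+YZJ$ in $R=R'[Y,Z]$. Then
\[
I^k=(Y^2,Z^2)^k+YZJ\,(Y^2,Z^2)^{k-1}.
\]
Splitting $R/I^k$ by the degrees in $Y$ and $Z$ gives a finite direct sum of
copies of $R'$ and $R'/J$, and $R'/J$ occurs at $Y^{2k-1}Z$. Since $Y$ and $Z$
act nilpotently, $R/I^k$ has the same depth and the same Stanley depth as
$R'/J$. For the ideal $J$ of \cite{DGKM}, it follows that
$\sdepth R/I^k<\depth R/I^k$ for every $k\geq1$.
\end{enumerate}
\end{remark}

\section{Further applications}\label{sec:further}

Let $I$ be a nonzero proper squarefree monomial ideal with minimal primes
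$\mathfrak p_j=(X_i\with i\in A_j)$. Its symbolic powers are
$I^{(k)}=\bigcap_j\mathfrak p_j^k$, and its \emph{symbolic analytic spread}
$\ell_s(I)$ is the Krull dimension of $\bigoplus_{k\geq0}I^{(k)}/\mm I^{(k)}$.
By \cite[Theorem 2.4]{HKTT}, one has $\depth R/I^{(k)}=n-\ell_s(I)$ for
$k\gg0$. The Stanley depth has the same limit.

\begin{theorem}\label{thm:symbolic}
Let $I$ be a nonzero proper squarefree monomial ideal. Each of the numbers
\[
\sdepth R/I^{(k)},\qquad\sdepth I^{(k)}/I^{(k+1)},\qquad\sdepth I^{(k)}-1
\]
is at least $n-\ell_s(I)$ for all $k\geq1$, and equals $n-\ell_s(I)$ for all
$k\gg0$.
\end{theorem}
\begin{proof}
The rational upper polyhedron
\[
P=\SP(I):=\Bigl\{x\in\orth\with\sum_{i\in A_j}x_i\geq1\text{ for all }j\Bigr\}
\]
satisfies $E(I^{(k)})=kP\cap\NN^n$. There is $d\geq1$ such that
$I^{(dk)}=(I^{(d)})^k$ for all $k$ and $\ell_s(I)=\ell(I^{(d)})$; see the proof
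of \cite[Theorem 3.6]{SFstab}. If $k$ is chosen so that $dkP$ has integral
vertices, then $k\NP(I^{(d)})=\NP(I^{(dk)})=dkP$. Hence $\NP(I^{(d)})=dP$, and
$\ell_s(I)=c(P)+1$ by Theorem \ref{thm:newton}.

The lower bounds now follow from Theorem \ref{thm:poly} with $\phi(a)=a$.
Dividing a monomial of $I^{(k+1)}$ by any one of its variables gives a monomial
of $I^{(k)}$, so $I^{(k+1)}\subseteq\mm I^{(k)}$. The other hypotheses of
Proposition \ref{prop:upper} are clear, and the upper bounds follow.
\end{proof}

The next result answers \cite[Question 3.3]{SFedge}. Isolated vertices count as
bipartite components.

\begin{corollary}\label{cor:edge}
Let $I$ be the edge ideal of a graph on $[n]$ with at least one edge and with
$p$ bipartite connected components. Then $\sdepth I^k\geq p+1$ for all $k\geq1$.
For $k\gg0$ one has $\sdepth I^k=p+1$ and $\sdepth R/I^k=p$.
\end{corollary}
\begin{proof}
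It is known that $\ell(I)=n-p$, that $\sdepth R/I^k\geq p$ for all $k$, and that
$\sdepth I^k\geq p+1$ for all $k$ if the graph is not bipartite; see
\cite[Theorems 2.3 and 3.1]{SFedge} and \cite[Section 2.3]{SFsurvey}. If the
graph is bipartite, then $I$ is normal \cite{SVV}, and Theorem \ref{thm:main}
gives $\sdepth I^k\geq p+1$. The equalities follow from Theorem
\ref{thm:limit}(1).
\end{proof}

So far we have only used the grid map $\phi(a)=a$ and its translates. With an
exponential grid map, \emph{every} monomial ideal becomes the preimage of a
polyhedron. This substitution underlies the hull resolution of Bayer and
Sturmfels \cite{BS} and, in the form adapted to irreducible decompositions that
we need first, the co-Scarf resolution \cite{Stu}.

Let $I$ be a nonzero proper monomial ideal, with irredundant irreducible
decomposition
\[
I=\mathfrak q_1\cap\dots\cap\mathfrak q_m,\qquad
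\mathfrak q_j=(X_i^{b_{ji}}\with i\in A_j).
\]
The associated primes of $R/I$ are the ideals $(X_i\with i\in A_j)$. Put
$A=A_1\cup\dots\cup A_m$, and let $v$ be the least number of sets $A_j$ whose
union is $A$. The \emph{size} of $I$ is
\[
\size I:=v+(n-|A|)-1.
\]

\begin{theorem}\label{thm:size}
Every nonzero proper monomial ideal $I$ satisfies
\[
\fdepth R/I\geq\size I\qquad\text{and}\qquad\fdepth I\geq\size I+1.
\]
In particular, Conjecture \ref{conj:HPV} holds.
\end{theorem}
\begin{proof}
Let $\theta=2n$, and consider the grid map
$\phi(a)=(\theta^{a_1},\ldots,\theta^{a_n})$ and the linear forms
\[
f_j(x):=\sum_{i\in A_j}\theta^{-b_{ji}}x_i,\qquad j\in[m].
\]
If $X^a\in\mathfrak q_j$, then $f_j(\phi(a))\geq1$. Otherwise
$f_j(\phi(a))\leq n/\theta=1/2$. Hence, for every $\beta\in(1/2,1)^m$, the upper
polyhedron
\[
P:=\set{x\in\orth\with f_j(x)\geq\beta_j\text{ for }j\in[m]}
\]
satisfies $\phi^{-1}(P)=E(I)$. By Theorem \ref{thm:poly} with $r=0$ and $s=1$,
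it suffices to find $\beta$ with $c(P)\leq n-\size I-1$.

For $S\subseteq[m]$ and $U\subseteq[n]$, consider the system
\begin{equation}\label{eq:system}
f_j(x)=\beta_j\quad(j\in S),\qquad x_i=0\quad(i\in U).
\end{equation}
Suppose that the linear forms in it are dependent. A nontrivial relation among
them must involve some $f_j$, so the system can only be solvable if $\beta$ lies
on a certain hyperplane. Choose $\beta$ outside these finitely many hyperplanes.
Then the linear forms in every solvable system \eqref{eq:system} are
independent.

Let $F$ be a bounded face of $P$, and let $S$ and $U$ index the defining
inequalities of $P$ that are equalities on all of $F$. The affine hull of $F$ is
the solution set of \eqref{eq:system}, so $\dim F=n-|S|-|U|$. Moreover
\[
U\cup\bigcup_{j\in S}A_j=[n],
\]
because $F+\RR_{\geq0}e_i\subseteq F$ for any $i$ outside this union. In
particular $U\supseteq[n]\setminus A$. The sets $A_j$ with $j\in S$, together
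with one set $A_j$ containing $i$ for each $i\in U\cap A$, cover $A$. Therefore
$v\leq|S|+|U|-(n-|A|)$, that is, $\dim F\leq n-\size I-1$.
\end{proof}

\begin{remark}
By \eqref{eq:fdepth}, Theorem \ref{thm:size} contains Lyubeznik's inequality
\cite{L}. It also contains the inequality $\sdepth I\geq\size I+1$, which is
proved in \cite{HPV} for squarefree ideals and in \cite{P} in general. For
cogeneric ideals, Conjecture \ref{conj:HPV} already follows from Lyubeznik's
inequality, since Okazaki and Yanagawa \cite{OY} showed that
$\sdepth R/I\geq\depth R/I$ in that case.
\end{remark}

Finally we apply the exponential grid map to the generators. Let
$\theta>(n+1)!$, let $\phi(a)=(\theta^{a_1},\ldots,\theta^{a_n})$, and let $P$
be the sum of $\orth$ and the convex hull of the points $\phi(u)$, where $X^u$
runs over the minimal generators of $I$. The bounded faces of $P$ form the
\emph{hull complex} $\hull(I)$. It supports a free resolution of $I$ of length
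$\dim\hull(I)$ \cite{BS}.

\begin{proposition}\label{prop:hull}
Every nonzero proper monomial ideal $I$ satisfies
\[
\fdepth I\geq n-\dim\hull(I)\qquad\text{and}\qquad
\fdepth R/I\geq n-\dim\hull(I)-1.
\]
\end{proposition}
\begin{proof}
By Theorem \ref{thm:poly}, it suffices to show that $\phi^{-1}(P)=E(I)$. The
inclusion $\supseteq$ is clear. If $\phi(a)\in P$, then by Carath\'eodory's
theorem $\phi(a)$ dominates a convex combination of at most $n+1$ of the points
$\phi(u)$. One of the coefficients is at least $1/(n+1)>1/\theta$. For the
corresponding generator $X^u$ we get $\theta^{a_i}>\theta^{u_i-1}$ for all $i$,
and so $a\geq u$.
\end{proof}

\begin{remark}
By the Auslander--Buchsbaum formula, Stanley's inequality thus holds for $I$ and
$R/I$ whenever the hull resolution has the same length as the minimal one. This
is the case for ideals that are generic in the sense of
\cite[Theorem 2.9]{BS}; for generic ideals the inequality goes back to Apel
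\cite{A1,A2}.
\end{remark}

\end{document}
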